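# The Astala–Iwaniec–Martin Liouville theorem under optimal integrability and growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solutions of $|Df|^n\le KJ_f+\sigma^n|f|^n$ in $\mathbb R^n$. The Liouville theorem for this inequality is known for bounded solutions with $\sigma\in L^{n-\varepsilon}\cap L^{n+\varepsilon}$. We prove it, with a global Harnack inequality, for $\sigma$ in the Lorentz space $L^{n,1}$ and solutions of growth $o(|x|^{1/K})$. Both conditions are optimal. We determine exactly for which rearrangement classes in $L^n$ each half of the Astala–Iwaniec–Martin question has a positive answer. We also obtain sharp Liouville theorems for unbounded distortion.

## 1. Introduction

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be a domain. Write $B_r=B(0,r)$, and let $\langle g\rangle_E$ denote the mean of $g$ over $E$. Given a constant $K\ge1$ and $0\le\sigma\in L^n_{\rm loc}(\Omega)$, a *solution* is a map $f\in W^{1,n}_{\rm loc}(\Omega,\mathbb R^n)$ with
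$$|Df|^n\le KJ_f+\sigma^n|f|^n\quad\text{a.e.}\tag{1}$$
Here $|Df|$ is the operator norm. A solution is *entire* if $\Omega=\mathbb R^n$. We identify maps that agree a.e.

Astala, Iwaniec and Martin [AIM, §8.5] asked two questions about entire solutions with $\sigma\in L^{n-\varepsilon}\cap L^{n+\varepsilon}$. Is $f$ continuous? Does $f(x)\to0$ as $x\to\infty$ force $f\equiv0$? They had proved both statements for $n=2$.

### Previous results

- Kangasniemi and Onninen [KO1] answered both questions affirmatively. They also showed that a bounded entire solution $f\not\equiv0$ omits $0$ if $\sigma\in L^n\cap L^{n+\varepsilon}_{\rm loc}$.
- The strongest form of the uniqueness theorem that I know is due to Kangasniemi and Zhu [KZ, Theorem 1.8]. If $\sigma\in L^{n-\varepsilon}\cap L^{n+\varepsilon}$, $f$ is bounded, and $f(x_j)\to0$ along some sequence $x_j\to\infty$, then $f\equiv0$. They deduce this from the existence of a limit at infinity.
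- Doležalová, Kangasniemi and Onninen [DKO] proved continuity when $\sigma^n\log^\mu(e+\sigma)\in L^1_{\rm loc}$ for some $\mu>n-1$. When $\sigma\in L^{n+\varepsilon}_{\rm loc}$, the zeros of a nontrivial solution are isolated and have positive index [KO2].
- Kangasniemi, Onninen and Zhu [KOZ, Theorem 1.3] treated a variable distortion $K(x)\ge1$:
$$|Df|^n\le K(x)\big(J_f+A(x)|f|^n\big),\qquad A\ge0.\tag{2}$$
They assume $K\in L^a_{\rm loc}$, $A\in L^1\cap L^b_{\rm loc}$, $1/a+1/b<1$, and $\sup_{R\ge1}\langle K^{n-1}\rangle_{B_R}<\infty$. They prove that a bounded entire solution $f\not\equiv0$ omits $0$.

### New results

Let $\sigma^\#$ be the nonincreasing function on $(0,\infty)$ for which $\sigma^\#(|x|)$ is equimeasurable with $\sigma$. The Lorentz space $L^{n,1}\subset L^n$ is defined by
$$\|\sigma\|_{n,1}=\int_0^\infty\sigma^\#(r)\,dr<\infty .$$
We replace boundedness of $f$ by the condition
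$$\liminf_{R\to\infty}R^{-1/K}\langle|f|\rangle_{B_R}=0.\tag{G}$$

**Theorem 1.** *Let $f$ be an entire solution of (1) with $\sigma\in L^{n,1}(\mathbb R^n)$. Then $f$ is continuous. If (G) holds and $f\not\equiv0$, then $f$ has a limit $y_\infty\in\mathbb R^n\setminus\{0\}$ at infinity, and*
$$e^{-C\|\sigma\|_{n,1}}\le\frac{|f(x)|}{|y_\infty|}\le e^{C\|\sigma\|_{n,1}}\qquad\text{for all }x\in\mathbb R^n,$$
*where $C=C(n,K)$. In particular, (G) and $\inf|f|=0$ force $f\equiv0$.*

The $K$-quasiconformal map $|x|^{1/K-1}x$ shows that "$=0$" in (G) cannot be replaced by "$<\infty$".

The space $L^{n,1}$ contains $L^{n-\varepsilon}\cap L^{n+\varepsilon}$, and locally it contains the classes of [DKO]. These inclusions are strict. For example, let $\ell=10+|\log|x||$ and $\sigma=(|x|\,\ell\log^2\ell)^{-1}$. Then $\sigma\in L^{n,1}$, but $\sigma$ lies in no $L^q$ with $q\ne n$ and in none of the classes of [DKO].

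Theorem 1 follows from a pointwise estimate. For an exponent $p$, put
$$[g]_{x,r}=r\,\langle|g|^p\rangle_{B(x,r)}^{1/p},\qquad W_R\sigma(x)=\int_0^R[\sigma]_{x,r}\frac{dr}r .$$

**Theorem 2.** *There are $p=p(n,K)\in(n-1,n)$ and $C=C(n,K)$ with the following properties.*

*(a) Let $\sigma\in L^n(\mathbb R^n)$ satisfy $\int_1^\infty[\sigma]_{0,r}\,dr/r<\infty$. Let $f\not\equiv0$ be an entire solution of (1) satisfying (G). Then there is $y_\infty\ne0$ such that*
$$\Big|\log\frac{|f(x)|}{|y_\infty|}\Big|+\Big|\frac{f(x)}{|f(x)|}-\frac{y_\infty}{|y_\infty|}\Big|\le C\,W_\infty\sigma(x)\quad\text{a.e.}\tag{3}$$
*Moreover, $\langle\log|f|\rangle_{B_R}\to\log|y_\infty|$ as $R\to\infty$. In particular, $f$ does not tend to $0$ at infinity.*

*(b) Let $\sigma\in L^n_{\rm loc}(\Omega)$, and suppose $W_r\sigma\to0$ locally uniformly as $r\to0$. This holds if $\sigma\in L^{n,1}_{\rm loc}(\Omega)$. Then every solution of (1) is continuous. If $f\not\equiv0$, its zeros are isolated and have positive local index.*

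The two questions of [AIM] correspond exactly to the two ends of the integral defining $\|\sigma\|_{n,1}$.

**Corollary 3.** *Fix $K\ge1$ and $0\le\sigma_0\in L^n(\mathbb R^n)$. Let $\mathcal S$ be the set of entire solutions of (1) with some $\sigma$ equimeasurable with $\sigma_0$.*

*(a) The zero map is the only element of $\mathcal S$ tending to $0$ at infinity if and only if $\int_1^\infty\sigma_0^\#\,dr<\infty$.*

*(b) All elements of $\mathcal S$ are continuous if and only if $\int_0^1\sigma_0^\#\,dr<\infty$.*

Thus $L^{n,1}$ is the largest rearrangement-invariant subset of $L^n$ on which both answers are positive. The uniqueness theorem itself needs no integrability above $n$. For instance, it holds for $\sigma\in L^{n-\varepsilon}\cap L^n$, where solutions can be locally unbounded.

Next let $K\in L^{n-1}_{\rm loc}(\mathbb R^n)$ be a function with $K\ge1$. Define the Lehto-type integral
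$$\tau(r)=\int_1^r\frac{d\rho}{\rho\,k(\rho)},\qquad k(\rho)=\langle K^{n-1}\rangle_{\partial B_\rho}^{1/(n-1)}.$$
Let $\omega$ be the area of the unit sphere, and put
$$\Delta_s=\{x:s<\tau(|x|)<s+1\},\qquad d\nu=\omega^{-1}K^{n-1}\tau'(|x|)^n\,dx.$$
If $\tau(\infty)=\infty$, polar coordinates give $\nu(\Delta_s)=1$ for all $s\ge0$.

**Theorem 4.** *Let $f\in W^{1,n}_{\rm loc}(\mathbb R^n,\mathbb R^n)$ satisfy (2), where $K\in L^{n-1}_{\rm loc}$, $\tau(\infty)=\infty$ and $A\in L^1(\mathbb R^n)$. Suppose that $f(x)=o(e^{\tau(|x|)})$ at infinity, or merely that*
$$\liminf_{s\to\infty}e^{-s}\int_{\Delta_s}|f|\,d\nu=0.\tag{G$'$}$$

*(a) Then $J_f/|f|^n$ is integrable on $\{f\neq0\}$, and*
$$\int_{\{f\ne0\}}\frac{|Df|^n}{K|f|^n}\le\int_{\mathbb R^n}A .$$

*(b) Suppose also that $K\in L^a_{\rm loc}$ and $A\in L^b_{\rm loc}$ with $1/a+1/b<1$. Then either $f\equiv0$, or $|f|$ is locally bounded away from $0$.*

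By Jensen's inequality, the hypothesis of [KOZ] on $K$ gives $\tau(2R)-\tau(R)\ge c>0$ for $R\ge1$. So Theorem 4 contains their Liouville theorem. It assumes less about $K$, and even under their assumptions it allows $f$ to grow like a power.

The uniqueness theorem also extends to unbounded distortion.

**Theorem 5.** *Let $1<a,b<\infty$ with $1/a+1/b<1$, and suppose that*
$$\int_{\mathbb R^n}K^a(1+|x|)^{-2n}\,dx+\int_{\mathbb R^n}A^b(1+|x|)^{2n(b-1)}\,dx<\infty.$$
*If $f\in W^{1,n}_{\rm loc}(\mathbb R^n,\mathbb R^n)$ satisfies (2) and tends to $0$ at infinity, then $f\equiv0$.*

Section 8 shows that Theorems 4 and 5 are sharp.

### Methods and credit

There are two main tools. The first is a monotonicity formula in which the scale in the target moves with the radius (Lemma 8). It builds on the isoperimetric method of Morrey and Reshetnyak; see [KoO] for that method with variable $K$.

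The second is a one-step decay estimate below the exponent $n$ (Proposition 10). It combines Lipschitz truncation, as in [L, FZ, KO1], with Widman's hole filling [W]. We sum it over dyadic scales, as in nonlinear potential theory [KM].

The logarithm $(\log|f|,f/|f|)$ comes from [KO1]. Section 6 follows the scheme of [KO2] and uses a log-log estimate as in [OZ]. Section 7 uses level sets in the spirit of [KO3, KOZ], together with an idea from [HM]. The proofs rely only on classical facts about Sobolev maps and degree.

## 2. Preliminaries

We use four standard facts.

**(S1)** If $f\in W^{1,n}_{\rm loc}(\Omega,\mathbb R^n)$ and $V:\mathbb R^n\to\mathbb R^n$ is smooth and Lipschitz, then
$$\operatorname{div}\big((\operatorname{adj}Df)\,V(f)\big)=(\operatorname{div}V)(f)\,J_f$$
in distributions. This is the Piola identity, extended by smooth approximation.

**(S2)** The isoperimetric inequality [R, Lemma II.1.2]: for $g\in W^{1,n}_{\rm loc}(\mathbb R^n,\mathbb R^n)$ and a.e. $\rho>0$,
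$$|\langle J_g\rangle_{B_\rho}|\le\langle|Dg|^{n-1}\rangle_{\partial B_\rho}^{n/(n-1)}.$$

**(S3)** Let $M$ be the Hardy–Littlewood maximal operator. If $\psi\in W^{1,1}(\mathbb R^n)$, then for $x,y$ outside a null set,
$$|\psi(x)-\psi(y)|\le C_n|x-y|\big(M|\nabla\psi|(x)+M|\nabla\psi|(y)\big).$$

**(S4)** Let $1\le q<\infty$. Suppose $v_j\in W^{1,q}_{\rm loc}(\Omega)$ converge monotonically to $v$, where $v$ is finite on a set of positive measure. If $|\nabla v_j|\le g\in L^q_{\rm loc}$, then $v\in W^{1,q}_{\rm loc}(\Omega)$. This follows from the Poincaré inequality on subdomains and weak compactness of the gradients.

For $f\in W^{1,n}_{\rm loc}(\Omega,\mathbb R^n)$ and $t>0$, set
$$u=\log|f|,\quad G=\frac{|Df|}{|f|},\quad \mathcal J=\frac{J_f}{|f|^n},\quad \xi=\frac{(\operatorname{adj}Df)f}{|f|^n},\quad w_t=(|f|^2+t^2)^{-1/2}.$$
On $\{f=0\}$ we have $Df=0$ a.e. There we set $u=-\infty$ and let $G$, $\mathcal J$ and $\xi$ vanish. Then $|\xi|\le G^{n-1}$ and $w_t|Df|\le G$ a.e.

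Put $w=(|y|^2+t^2)^{-1/2}$. The derivative of $y\mapsto wy$ is symmetric. It has the eigenvalue $w$ in the $n-1$ tangential directions and the eigenvalue $t^2w^3\le w$ in the radial direction. Hence $g_t=w_tf$ satisfies
$$|Dg_t|\le w_t|Df|,\qquad J_{g_t}=t^2w_t^{n+2}J_f=-\frac tn\,\partial_t(w_t^n)\,J_f.\tag{4}$$

**Lemma 6.** *Let $\phi$ be bounded and continuous on a bounded open interval, and zero outside it. Put $\Phi(s)=\int_{-\infty}^s\phi$. Then $\operatorname{div}(\Phi(u)\xi)=\phi(u)\mathcal J$.*

*Proof.* For $\phi\in C_c^\infty(\mathbb R)$, apply (S1) with $V(y)=\Phi(\log|y|)\,y/|y|^n$. In general, approximate $\phi$ boundedly and pointwise by smooth functions supported in the interval. All terms vanish where $|f|$ is below a fixed positive number, so dominated convergence applies. ∎

**Lemma 7.** *Suppose $f\not\equiv0$, $\mathcal J\in L^1_{\rm loc}(\Omega)$, and $G\in L^q_{\rm loc}(\Omega)$ with $q\in\{n-1,n\}$. Then $f\ne0$ a.e., the map $h=(u,f/|f|)$ belongs to $W^{1,q}_{\rm loc}(\Omega,\mathbb R^{n+1})$, and*
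$$|\nabla u|\le G,\qquad|Dh|\le2G,\qquad\nabla u\cdot\xi=\mathcal J,\qquad\operatorname{div}\xi=0.$$

*Proof.* As $t\downarrow0$, the functions $-\log w_t$ decrease to $u$. Their gradients $w_t^2Df^Tf$ are dominated by $G$. By (S4), $u\in W^{1,q}_{\rm loc}$, so $f\ne0$ a.e. Dominated convergence gives $\nabla u=Df^Tf/|f|^2$, and therefore $\nabla u\cdot\xi=\mathcal J$.

Also $g_t\to f/|f|$ boundedly a.e., and $|Dg_t|\le G$. This gives the claims about $h$.

Finally, (S1) gives
$$\operatorname{div}\big(w_t^n(\operatorname{adj}Df)f\big)=nt^2w_t^{n+2}J_f.$$
The field on the left tends to $\xi$ and is dominated by $G^{n-1}$. The right side tends to $0$ a.e. and is dominated by $n|\mathcal J|$. Hence $\operatorname{div}\xi=0$. ∎

## 3. A monotonicity formula

In this section $f$ is an entire solution of (2), with $K\in L^{n-1}_{\rm loc}$ and $A\in L^1(\mathbb R^n)$. Put
$$N(r,t)=\int_{B_r}w_t^nJ_f.$$
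By (2),
$$w_t^n|Df|^n/K\le w_t^nJ_f+A.\tag{5}$$

**Lemma 8.** *Let $0<r<R$. Let $T:[r,R]\to(0,\infty)$ be Lipschitz, with $|T'|\le\tau'T$ a.e. Then*
$$N(r,T(r))\le N(R,T(R))+\int_{B_R\setminus B_r}A.$$

*Proof.* Fix $t>0$. We use (4), (S2), Hölder's inequality and (5), in that order. For a.e. $\rho$,
$$
\begin{aligned}
t\,|\partial_tN(\rho,t)|=n\Big|\int_{B_\rho}J_{g_t}\Big|
&\le\omega\rho^n\big\langle(w_t|Df|)^{n-1}\big\rangle_{\partial B_\rho}^{n/(n-1)}\\
&\le\rho\,k(\rho)\int_{\partial B_\rho}\frac{w_t^n|Df|^n}{K}\\
&\le\frac1{\tau'(\rho)}\int_{\partial B_\rho}(w_t^nJ_f+A).
\end{aligned}\tag{6}
$$
For a.e. $\rho$ this holds for all rational $t>0$. By continuity in $t$, it then holds for all $t>0$.

For $x\in B_R$, write $\rho_x=\max(r,|x|)$. Then
$$w^n_{T(R)}(x)=w^n_{T(\rho_x)}(x)+\int_{\rho_x}^RT'(\rho)\,\partial_tw_t^n(x)\big|_{t=T(\rho)}\,d\rho.$$
Multiply by $J_f(x)$ and integrate over $B_R$. Fubini's theorem gives
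$$N(R,T(R))-N(r,T(r))=\int_r^R\Big(\int_{\partial B_\rho}w^n_{T(\rho)}J_f+T'(\rho)\,\partial_tN(\rho,T(\rho))\Big)d\rho.$$
By (6) and $|T'|\le\tau'T$, the integrand is at least $-\int_{\partial B_\rho}A$. ∎

**Lemma 9.** *Let $0\le\eta\le1$ be Lipschitz with compact support, and put*
$$Y=\int K^{n-1}|\nabla\eta|^n\operatorname{arsinh}^n(|f|/t).$$
*Then*
$$\Big|\int\eta^nw_t^nJ_f\Big|\le n\big(n^nY+n\|A\|_1\big)^{1-1/n}\,Y^{1/n}.$$

*Proof.* The field
$$V(y)=y\int_0^1\frac{s^{n-1}\,ds}{(s^2|y|^2+t^2)^{n/2}}=\frac y{|y|^n}\int_0^{|y|}\frac{s^{n-1}\,ds}{(s^2+t^2)^{n/2}}$$
is smooth and Lipschitz, and $\operatorname{div}V=(|y|^2+t^2)^{-n/2}$. Since $s/\sqrt{s^2+t^2}$ increases with $s$,
$$|V(f)|\le w_t^{n-1}\operatorname{arsinh}(|f|/t).$$
Let $X=\int\eta^nw_t^n|Df|^n/K$, which is finite. By (S1) and Hölder's inequality,
$$\Big|\int\eta^nw_t^nJ_f\Big|\le nX^{1-1/n}Y^{1/n}.$$
By (5) and Young's inequality, $X\le(1-\frac1n)X+n^{n-1}Y+\|A\|_1$. Thus $X\le n^nY+n\|A\|_1$, and the claim follows. ∎

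**Proof of Theorem 4(a).** Fix $r>1$ and $t>0$. For $s>\tau(r)$, put
$$T(\rho)=t\,e^{\min(\tau(\rho),s)-\tau(r)},\qquad t_s=t\,e^{s-\tau(r)},\qquad\eta_s(\rho)=\min\{1,(s+1-\tau(\rho))^+\}.$$
Whenever $\tau(\rho)\ge s$, Lemma 8 gives
$$N(r,t)\le N(\rho,t_s)+\int_{\mathbb R^n\setminus B_r}A.$$
Average this in $\rho$ against the probability measure $-d(\eta_s^n)$, which is supported in $\{s\le\tau\le s+1\}$. We obtain
$$N(r,t)\le\int\eta_s(|x|)^n\,w_{t_s}^nJ_f\,dx+\int_{\mathbb R^n\setminus B_r}A.$$

Apply Lemma 9 to the first term on the right. Since $\operatorname{arsinh}^nz\le C_nz$ for $z\ge0$,
$$Y=\omega\int_{\Delta_s}\operatorname{arsinh}^n(|f|/t_s)\,d\nu\le\frac{C_n}{t_s}\int_{\Delta_s}|f|\,d\nu.$$
By (G′), this tends to $0$ along a sequence $s\to\infty$. Hence $N(r,t)\le\int_{\mathbb R^n\setminus B_r}A$, and so
$$\int_{B_r}w_t^n\big(J_f+A|f|^n\big)\le\int_{\mathbb R^n}A.$$
The integrand is nonnegative by (2). Let $t\downarrow0$ and $r\to\infty$. Monotone convergence gives
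$$\int\frac{G^n}K\le\int_{\{f\ne0\}}(\mathcal J+A)\le\int A.$$
Since $\mathcal J+A\ge0$, it also follows that $\mathcal J\in L^1$. ∎

For constant $K$ we have $\tau(r)=K^{-1}\log r$ and $d\nu=(K\omega)^{-1}|x|^{-n}dx$. Writing $R=e^{K(s+1)}$, we see that (G) implies (G′). Taking $A=\sigma^n/K$, we conclude that every entire solution of (1) with $\sigma\in L^n$ and growth (G) satisfies
$$\|G\|_{L^n(\mathbb R^n)}\le\|\sigma\|_{L^n(\mathbb R^n)}.\tag{7}$$

## 4. Decay below the natural exponent

In Sections 4–6, $K$ is constant and $C$ depends only on $n$ and $K$. The next proposition fixes the exponent $p$ of Theorem 2.

**Proposition 10.** *There are $p\in(n-1,n)$ and $\vartheta\in(0,1)$, depending only on $n$ and $K$, with the following property. Let $B=B(x,2r)$, $v\in W^{1,n}(B)$, $0\le\Gamma\in L^n(B)$ and $0\le S\in L^p(B)$. Let $\zeta$ be a divergence-free vector field in $B$. Suppose that a.e. in $B$,*
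$$|\nabla v|\le\Gamma,\qquad|\zeta|\le\Gamma^{n-1},\qquad\Gamma^n\le K\,\nabla v\cdot\zeta+S^n.$$
*Then*
$$[\Gamma]_{x,r}\le\vartheta[\Gamma]_{x,2r}+2[S]_{x,2r}.$$

*Proof.* By translation and scaling, assume $x=0$ and $r=1$. Write $p=n-\varepsilon$, where $0<\varepsilon\le1/2$ will be chosen below. The constants in the Poincaré and maximal inequalities are uniform for $p\in[n-\frac12,n]$. So the constants $C_n$ below do not depend on $\varepsilon$.

*Step 1: localization.* Let $\Delta=B_2\setminus\overline{B_1}$. Choose a $2$-Lipschitz function $0\le\eta\le1$ with $\eta=1$ on $B_1$ and $\eta=0$ outside $B_{3/2}$. Put $\psi=\eta\,(v-\langle v\rangle_\Delta)$, extended by zero. The Poincaré inequality on $\Delta$ gives
$$\int_\Delta|\nabla\psi|^p\le C_n\int_\Delta\Gamma^p.\tag{8}$$
If $\psi\equiv0$, then $\Gamma\le S$ in $B_1$ and the claim is immediate. Otherwise
$$H=\max\{M|\nabla\psi|,\ |\psi|,\ \Gamma,\ S\}$$
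is positive on $B$. By (8), the maximal inequality, and the Poincaré inequality for compactly supported functions,
$$\int_BH^p\le C_n\int_B(\Gamma^p+S^p).\tag{9}$$

*Step 2: truncation.* For $\lambda>0$, let $F_\lambda=\{y\in B:H(y)\le\lambda\}$, with the null set from (S3) removed. Then $\psi$ is $C_n\lambda$-Lipschitz on $F_\lambda\cup(\mathbb R^n\setminus B_{7/4})$. For two points of $F_\lambda$ this is (S3). For $y\in F_\lambda\cap B_{3/2}$ and $z\notin B_{7/4}$, we have $|\psi(y)-\psi(z)|\le\lambda\le4\lambda|y-z|$. In the remaining cases both values are zero.

Let $\psi_\lambda$ be a $C_n\lambda$-Lipschitz extension to $\mathbb R^n$. It has compact support in $B$, so $\int_B\nabla\psi_\lambda\cdot\zeta=0$. Since $\nabla\psi_\lambda=\nabla\psi$ a.e. on $F_\lambda$,
$$\Big|\int_{F_\lambda}\nabla\psi\cdot\zeta\Big|\le C_n\lambda\int_{B\cap\{H>\lambda\}}\Gamma^{n-1}.$$
Multiply by $\varepsilon\lambda^{-1-\varepsilon}$ and integrate over $\lambda\in(0,\infty)$. Fubini's theorem applies because $H^{-\varepsilon}|\nabla\psi||\zeta|\le H^p$. We get
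$$\Big|\int_BH^{-\varepsilon}\,\nabla\psi\cdot\zeta\Big|\le\frac{C_n\varepsilon}{1-\varepsilon}\int_BH^{1-\varepsilon}\Gamma^{n-1}\le2C_n\varepsilon\int_BH^p.\tag{10}$$

*Step 3: hole filling.* On $B_1$ we have $\nabla\psi=\nabla v$. There, by Young's inequality and the hypothesis,
$$\Gamma^p=(H^{-\varepsilon}\Gamma^n)^{p/n}(H^p)^{\varepsilon/n}\le H^{-\varepsilon}\Gamma^n+\varepsilon H^p\le KH^{-\varepsilon}\,\nabla\psi\cdot\zeta+S^p+\varepsilon H^p.$$
On $\Delta$ we have $H^{-\varepsilon}|\nabla\psi\cdot\zeta|\le|\nabla\psi|\,\Gamma^{p-1}$. By (8) and Hölder's inequality, the integral of this over $\Delta$ is at most $C_n\int_\Delta\Gamma^p$. Combining these bounds with (9) and (10) gives
$$\int_{B_1}\Gamma^p\le L\Big(\int_\Delta\Gamma^p+\varepsilon\int_B\Gamma^p+\int_BS^p\Big),$$
where $L=C_nK\ge1$ does not depend on $\varepsilon$.

Add $L\int_{B_1}\Gamma^p$ to both sides and divide by $L+1$. Since $[g]_{0,\rho}^p=|B_1|^{-1}\rho^{-\varepsilon}\int_{B_\rho}|g|^p$, we obtain
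$$[\Gamma]_{0,1}^p\le\frac{2^\varepsilon(1+\varepsilon)L}{L+1}\,[\Gamma]_{0,2}^p+2[S]_{0,2}^p.$$
Choose $\varepsilon=1/(4L)$. Since $2^\varepsilon(1+\varepsilon)\le1+3\varepsilon$, the first coefficient is at most
$$\vartheta^p:=\frac{L+3/4}{L+1}<1.$$
Taking $p$-th roots finishes the proof. ∎

## 5. Potential estimates

We begin with three elementary observations.

First, Hölder's inequality gives $[g]_{x,r}\le C\|g\|_{L^n(B(x,r))}$.

Second, $[g]_{x,r}\le2[g]_{x,\rho}$ for $r\le\rho\le2r$. Hence
$$[\sigma]_{x,r}\le C\int_r^{2r}[\sigma]_{x,\rho}\frac{d\rho}\rho,\qquad\sum_{j\ge0}[\sigma]_{x,2^{-j}r}\le CW_{2r}\sigma(x).\tag{11}$$

Third, suppose nonnegative numbers satisfy $E_{j+1}\le\theta E_j+b_j$ with $0<\theta<1$. Then
$$\sum_{j=0}^mE_j\le\frac1{1-\theta}\Big(E_0+\sum_{j=0}^{m-1}b_j\Big).\tag{12}$$

**Lemma 11.** *Let $f\not\equiv0$ solve (1) in $\Omega$, and suppose $G\in L^n_{\rm loc}(\Omega)$. Let $h=(u,f/|f|)$. If $B(x,2r)\Subset\Omega$, then*
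$$[G]_{x,r}\le\vartheta[G]_{x,2r}+2[\sigma]_{x,2r}.\tag{13}$$
*If in addition $x$ is a Lebesgue point of $h$, then*
$$|h(x)-\langle h\rangle_{B(x,r)}|\le C\big([G]_{x,r}+W_{2r}\sigma(x)\big).\tag{14}$$

*Proof.* By Lemma 7, Proposition 10 applies to $(v,\zeta,\Gamma,S)=(u,\xi,G,\sigma)$. This gives (13). By telescoping and the Poincaré inequality, the left side of (14) is at most $C\sum_{j\ge0}[G]_{x,2^{-j}r}$. Now apply (11)–(13). ∎

**Proof of Theorem 2(a).** By (7), $G\in L^n(\mathbb R^n)$, so Lemma 11 applies. Use (11)–(13) along the radii $2^m,2^{m-1},\dots,1$. This gives
$$\sum_{j=0}^m[G]_{0,2^j}\le C\|G\|_{L^n}+C\int_1^\infty[\sigma]_{0,r}\frac{dr}r .$$
Thus $\sum_{j\ge0}[G]_{0,2^j}<\infty$. By the Poincaré inequality, the means $\langle h\rangle_{B_{2^j}}$ converge to some $h_\infty=(u_\infty,\theta_\infty)\in\mathbb R\times\mathbb R^n$, and $\langle|h-h_\infty|\rangle_{B_{2^j}}\to0$. In particular $|\theta_\infty|=1$.

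Fix $x$. For large $r$, the ball $B(x,r)$ lies in some $B_{2^j}$ with $2^j\le4r$. Therefore
$$[G]_{x,r}\to0\quad\text{and}\quad\langle h\rangle_{B(x,r)}\to h_\infty\qquad\text{as }r\to\infty.$$
Put $y_\infty=e^{u_\infty}\theta_\infty$. Letting $r\to\infty$ in (14) gives (3).

Finally, $u\in L^1_{\rm loc}$. If $f$ tended to $0$ at infinity, then $\langle u\rangle_{B_R}$ would tend to $-\infty$. But it tends to $u_\infty\in\mathbb R$. ∎

**Proof of continuity in Theorem 2(b).** Let $\mathbf e$ be the first basis vector. Apply Proposition 10 with
$$v=f_1,\qquad\zeta=(\operatorname{adj}Df)\mathbf e,\qquad\Gamma=|Df|,\qquad S=\sigma|f|.$$
Here $\operatorname{div}\zeta=0$ and $\nabla v\cdot\zeta=J_f$. By Hölder's inequality and the Sobolev–Poincaré inequality with exponents $p$ and $np/(n-p)$,
$$[\sigma|f|]_{x,\rho}\le[\sigma]_{x,\rho}\,|\langle f\rangle_{B(x,\rho)}|+C\|\sigma\|_{L^n(B(x,\rho))}\,[Df]_{x,\rho}.$$
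In particular $S\in L^p_{\rm loc}$.

Let $x$ range over a compact subset of $\Omega$. Put
$$r_j=2^{-j}r,\qquad E_j=[Df]_{x,r_j},\qquad y_j=\langle f\rangle_{B(x,r_j)}.$$
For small $r$, the norm $\|\sigma\|_{L^n(B(x,r))}$ is small uniformly in $x$. Hence
$$E_{j+1}\le\tfrac{1+\vartheta}2E_j+2[\sigma]_{x,r_j}|y_j|.$$
The Poincaré inequality gives $|y_{j+1}-y_j|\le CE_j$. So by (11) and (12), the quantity $d_m=\max_{j\le m}|y_j-y_0|$ satisfies
$$d_m\le CE_0+CW_{2r}\sigma(x)\,(|y_0|+d_m).$$
For small $r$ we have $CW_{2r}\sigma(x)\le1/2$ uniformly in $x$, so the last $d_m$ can be absorbed. Letting $m\to\infty$, we obtain at Lebesgue points
$$|f(x)-\langle f\rangle_{B(x,r)}|\le C\|Df\|_{L^n(B(x,r))}+CW_{2r}\sigma(x)\,|\langle f\rangle_{B(x,r)}|.$$
With $r$ fixed, this shows that $f\in L^\infty_{\rm loc}(\Omega)$. The right side therefore tends to $0$ locally uniformly as $r\to0$. Thus the continuous maps $x\mapsto\langle f\rangle_{B(x,r)}$ converge to $f$ in $L^\infty_{\rm loc}$, and $f$ is continuous. ∎

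The statement about zeros is proved in Section 6. We first relate the potential to the Lorentz norm. This is where $p<n$ is essential.

**Lemma 12.** *Let $0\le\sigma\in L^n(\mathbb R^n)$.*

*(i) For all $x$ and all $R\in(0,\infty]$, we have $W_R\sigma(x)\le C\int_0^R\sigma^\#$.*

*(ii) If $\int_1^\infty\sigma^\#<\infty$, then $\int_1^\infty[\sigma]_{0,r}\,dr/r<\infty$.*

*(iii) If $\sigma\in L^{n,1}$, then $W_\infty\sigma(x)\to0$ as $x\to\infty$.*

*Proof.* Let $\beta=n/p-1>0$ and $I(r)=\int_0^rs^\beta\sigma^\#(s)\,ds$. Since $\sigma^\#$ is nonincreasing, $s^{n/p}\sigma^\#(s)\le(n/p)I(r)$ for $s\le r$. The Hardy–Littlewood rearrangement inequality gives
$$\int_{B(x,r)}\sigma^p\le\omega\int_0^r\big(s^{n/p}\sigma^\#(s)\big)^{p-1}s^\beta\sigma^\#(s)\,ds\le CI(r)^p.$$
Hence $[\sigma]_{x,r}\le Cr^{-\beta}I(r)$. Fubini's theorem now gives (i), and also
$$\int_1^\infty[\sigma]_{0,r}\frac{dr}r\le C\int_0^\infty\min(1,s^\beta)\,\sigma^\#(s)\,ds.$$
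Since $\sigma^\#(s)\le C\|\sigma\|_{L^n}/s$, this proves (ii).

For (iii), write $\sigma=\sigma_1+\sigma_2$ with $\sigma_1=\sigma\chi_{B_m}$. Then $W_\infty\sigma\le W_\infty\sigma_1+W_\infty\sigma_2$. For fixed $m$ and $|x|>m$,
$$W_\infty\sigma_1(x)\le C\|\sigma_1\|_{L^p}\int_{|x|-m}^\infty r^{-1-\beta}\,dr,$$
which tends to $0$ as $x\to\infty$. By (i), $W_\infty\sigma_2\le C\|\sigma_2\|_{n,1}$. This tends to $0$ as $m\to\infty$ by dominated convergence, because $\sigma_2^\#\le\sigma^\#$ and $\|\sigma_2\|_{L^n}\to0$. ∎

Applying (i) to restrictions of $\sigma$ shows that every $\sigma\in L^{n,1}_{\rm loc}$ satisfies the hypothesis of Theorem 2(b).

**Proof of Theorem 1.** Continuity follows from Lemma 12(i) and the part of Theorem 2(b) just proved. By Lemma 12(ii), Theorem 2(a) applies. By Lemma 12(i) and (iii), the right side of (3) is at most $C\|\sigma\|_{n,1}$ and tends to $0$ at infinity. Since $f$ is continuous, the two-sided bound holds everywhere, and $f(x)\to y_\infty$ as $x\to\infty$. ∎

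## 6. The zeros

We complete the proof of Theorem 2(b). Let $f\not\equiv0$, and let $Z=f^{-1}(0)$.

*Step 1: almost every sphere misses $Z$.* Let $\Omega'\Subset\Omega$ be a domain on which $f\not\equiv0$. Multiplying $f$ by a positive constant preserves (1), so we may assume $u<-1$ on $\Omega'$.

Apply Lemma 6 with $\phi(s)=|s|^{-n}$ on $(-m,-1)$. On $\Omega'$ we have $\phi(u)\le1$ and $\Phi(u)\le\phi(u)^{1-1/n}$. For $0\le\eta\in C_c^\infty(\Omega')$, the finite quantity $X=\int\eta^n\phi(u)G^n$ therefore satisfies
$$X\le K\int\eta^n\phi(u)\mathcal J+\int\eta^n\sigma^n\le nK\|\nabla\eta\|_{L^n}X^{1-1/n}+\int\eta^n\sigma^n.$$
So $X$ is bounded independently of $m$, and $G/|u|\in L^n_{\rm loc}(\Omega')$.

The continuous functions $v_m=\log\min(|u|,m)$, $m=2,3,\dots$, increase to $\log|u|$ and satisfy $|\nabla v_m|\le G/|u|$. By (S4), $\log|u|\in W^{1,n}_{\rm loc}(\Omega')$. Fix a centre. On almost every sphere in $\Omega'$ with that centre, the $v_m$ are bounded in $W^{1,n}$. By Morrey's inequality in dimension $n-1$, they are uniformly bounded there. Such a sphere misses $Z$.

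*Step 2: degrees.* Let $U\Subset\Omega$ be open, with $|f|>\delta>0$ on $\partial U$. Put $d=\deg(f,U,0)$. For $\varphi\in C_c(B_\delta)$,
$$\int_U\varphi(f)J_f=d\int\varphi.$$
This is classical for smooth maps. It passes to $f$ because the mollifications of $f$ converge locally uniformly and in $W^{1,n}_{\rm loc}$.

By dominated convergence, we may take $\varphi(y)=|y|^{-n}\chi_{\{s<|y|<\delta\}}$. Then (1) gives
$$0\le\int_{U\cap\{s<|f|<\delta\}}G^n\le Kd\,\omega\log\frac\delta s+\int_U\sigma^n.$$
Letting $s\to0$ shows that $d\ge0$. If $d=0$, it also shows that $G\in L^n(U)$. If moreover $U$ is a ball, then (14) shows that $u$ is locally bounded in $U$, so $U\cap Z=\emptyset$. Thus $d\ge1$ whenever $U$ is a ball that meets $Z$.

*Step 3: counting.* Let $B\Subset\Omega$ be a ball whose boundary misses $Z$. By Step 1, every point of $\Omega$ is the centre of arbitrarily small such balls. Suppose $B$ contains $m$ distinct zeros. Surround them by balls $U_i\Subset B$ with disjoint closures and with boundaries missing $Z$. By additivity of the degree and Step 2,
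$$\deg(f,B,0)=\sum_{i=1}^m\deg(f,U_i,0)+\deg\Big(f,B\setminus\bigcup_i\overline{U_i},0\Big)\ge m.$$
So $Z\cap B$ is finite. By Step 2, each zero has positive index. ∎

## 7. Unbounded distortion

For $s<t$, put
$$E=\{-t<u<-s\},\qquad z=\min\{(-u-s)^+,\,t-s\}.$$
The function $z$ is a Lipschitz function of $f$. Hence $z\in W^{1,n}_{\rm loc}$ and $|\nabla z|\le G\chi_E$ a.e. Lemma 6 with $\phi=\chi_{(-t,-s)}$ gives
$$\operatorname{div}\big((t-s-z)\,\xi\big)=\chi_E\,\mathcal J.\tag{15}$$

We use Stampacchia's lemma in the following form. Let $s_0$ be rational, and let $\mu:[s_0,\infty)\to[0,\infty)$ be nonincreasing. Suppose that for some $\gamma>0$ and $C_0<\infty$,
$$(t-s)\,\mu(t)^{1-1/n}\le C_0\,\mu(s)^{1-1/n+\gamma}\tag{16}$$
for all rational $t>s\ge s_0$. Then $\mu(t)=0$ for large $t$. This follows by iterating (16) along $s_j=s_0+d(1-2^{-j})$, with $d$ rational and large.

**Proof of Theorem 4(b).** Let $f\not\equiv0$. By part (a) and Hölder's inequality, $G\in L^{n-1}_{\rm loc}$ and $\mathcal J\in L^1$. Lemma 7 gives $u\in W^{1,n-1}_{\rm loc}$ and $\operatorname{div}\xi=0$.

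For a.e. $R$, we have $f\in W^{1,n}(\partial B_R)\subset C^{0,1/n}(\partial B_R)$ and $u\in W^{1,n-1}(\partial B_R)$. The second property makes $|f|^{-n(n-1)}=e^{-n(n-1)u}$ integrable on $\partial B_R$. For $n\ge3$ this follows from Trudinger's inequality, and for $n=2$ the function $u$ is bounded on the circle.

A zero $x_0\in\partial B_R$ of the Hölder representative would give $|f(x)|^{-n(n-1)}\ge c|x-x_0|^{-(n-1)}$, which is not integrable on the sphere. Hence $u\ge-s_0$ on $\partial B_R$ for some rational $s_0=s_0(R)$.

By (15), $\operatorname{div}(z\xi)=-\chi_E\mathcal J$. So for a.e. $R$ and all rational $s<t$,
$$\int_{E\cap B_R}\mathcal J=-\int_{\partial B_R}z\,\xi\cdot\frac x{|x|}.$$
Fix $R$ with all these properties, and let $s\ge s_0$. Then $z$ has zero trace on $\partial B_R$, so $\int_{E\cap B_R}\mathcal J=0$. By (2),
$$\int_{B_R}\frac{|\nabla z|^n}K\le\int_{E\cap B_R}A.$$
Let $\mu(s)=|B_R\cap\{u<-s\}|$. The Sobolev and Hölder inequalities give
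$$
\begin{aligned}
(t-s)\,\mu(t)^{1-1/n}&\le C_n\int_{B_R}|\nabla z|
\le C_n\Big(\int_{E\cap B_R}A\Big)^{1/n}\Big(\int_{E\cap B_R}K^{1/(n-1)}\Big)^{1-1/n}\\
&\le C_n\|A\|_{L^b(B_R)}^{1/n}\|K\|_{L^a(B_R)}^{1/n}\,\mu(s)^{1-1/n+\gamma},
\end{aligned}\tag{17}
$$
where $\gamma=(1-1/a-1/b)/n>0$. By Stampacchia's lemma, $u$ is bounded below on $B_R$. Since $R$ can be arbitrarily large, the proof is complete. ∎

**Proof of Theorem 5.** Suppose $f\not\equiv0$. Choose a rational $s_0$ such that $\{u\ge-s_0\}$ has positive measure, and let $t>s\ge s_0$. Since $f\to0$ at infinity, $z=t-s$ outside a ball. So the field in (15) has compact support, and $\int_E\mathcal J=0$. Hence
$$\int\frac{|\nabla z|^n}K\le\int_EA.$$

View $\mathbb R^n\cup\{\infty\}$ as the round sphere. Its length element is $\varrho\,|dx|$ with $\varrho=2/(1+|x|^2)$, and its volume is $dm=\varrho^ndx$. The last inequality becomes
$$\int\frac{|\nabla_{S^n}z|^n}K\,dm\le\int_E\varrho^{-n}A\,dm.$$
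The hypothesis says that $K\in L^a(m)$ and $\varrho^{-n}A\in L^b(m)$.

The functions $z$ belong to $W^{1,n}(S^n)$ and vanish on a fixed set of positive measure. So $\|z\|_{L^{n/(n-1)}(m)}\le C_1\|\nabla_{S^n}z\|_{L^1(m)}$, with $C_1$ independent of $s$ and $t$. The computation (17), carried out on the sphere, now gives (16) for $\mu(s)=m\{u<-s\}$. Thus $u$ is bounded below on $\mathbb R^n$. This contradicts $f\to0$. ∎

## 8. Optimality

If $f=e^{g}\mathbf e$ with $g$ real-valued, then $J_f=0$ and $|Df|=|\nabla g||f|$. As noted in [KO1], such a map satisfies (1) for every $K$ whenever $|\nabla g|\le\sigma$.

**Proof of Corollary 3.** A solution tending to $0$ satisfies (G). So sufficiency in (a) follows from Lemma 12(ii) and Theorem 2(a). Sufficiency in (b) follows from Lemma 12(i) and Theorem 2(b).

For necessity, take $\sigma(x)=\sigma_0^\#(|x|)$. If $\int_1^\infty\sigma_0^\#=\infty$, then
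$$f(x)=\exp\Big(-\int_1^{\max(1,|x|)}\sigma_0^\#(r)\,dr\Big)\,\mathbf e$$
is a nonzero Lipschitz solution that tends to $0$ at infinity.

If $\int_0^1\sigma_0^\#=\infty$, put $g(x)=\int_{\min(|x|,1)}^1\sigma_0^\#(r)\,dr$. Applying (S4) to the truncations of $g$ shows that $g\in W^{1,n}_{\rm loc}$. Also $|\nabla g|\le\sigma$, and $g(x)\to\infty$ as $x\to0$. Then $f=e^{\sin g}\mathbf e$ is a bounded solution with no continuous representative. ∎

**Sharpness of Theorem 4.** Let $K(x)=k(|x|)$ be radial, with $k=1$ on $(0,1)$. The map $f(x)=e^{\tau(|x|)}x/|x|$ is locally Lipschitz, vanishes at $0$, and satisfies $|Df|^n=KJ_f$. So $o(e^\tau)$ cannot be replaced by $O(e^\tau)$, even when $A=0$. If $\tau(\infty)<\infty$, this map is bounded. So the divergence of $\tau$ cannot be dropped, even for bounded maps.

**Sharpness of Theorem 5.** Suppose $1/a+1/b=1$. Let $g=\log\log(e+|x|)$ and $\Gamma=|\nabla g|/\varrho$, so that $\Gamma\in L^n(m)$. Put $K=\max(1,\Gamma^{n/a})$ and $A=\varrho^n\Gamma^{n/b}$. Both integrals in Theorem 5 are finite, and $KA\ge|\nabla g|^n$. Thus $e^{-g}\mathbf e$ is a nonzero solution of (2) that tends to $0$ at infinity.
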